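\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\Be{\mathcal{B}}
\def\T{\mathcal{T}}
\def\Oh{\mathcal{O}}

\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{corollary}{\hspace*{\parindent}Corollary}
\newtheorem{problem}{\hspace*{\parindent}Open problem}
\newtheorem{thspecial}{\hspace*{\parindent}Theorem}
\renewcommand\thethspecial{\Alph{thspecial}}

\title{The singular expansion of the Fox-Wright function: arbitrary parameters and the exact radius of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the Fox-Wright series has a finite positive radius of convergence $\rho$, its sum has exactly one singular point on the circle of convergence. Karp and Prilepkina expanded ${}_p\Psi_q(\rho z)$ around this point for $|1-z|<1/2$, assuming that all scaling factors exceed $1/6$ and that the top parameters have positive real parts. They conjectured that the radius of convergence of their expansion is one, and left the case of small scaling factors open. We obtain a convergent expansion with explicit coefficients for all positive scaling factors and all complex parameters, the logarithmic cases included, and we find its exact radius of convergence in every case. The conjectured convergence for $|1-z|<1$ follows. The conjectured equality fails precisely on an explicit exceptional set of parameters. We also continue the function to all sheets of its Riemann surface, find all its finite non-zero singular points there, and show that each is a constant multiple of a rotated copy of the principal singularity.
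\end{abstract}

\section{Introduction and preliminaries}

We write $\Z_{\ge k}$ and $\Z_{\le k}$ for the obvious sets of integers, and $\Gamma(\mathbf{x})$ for the product of the gamma functions of the components of a vector $\mathbf{x}$. Let $p\ge1$, $q\ge0$, let $\A=(A_1,\ldots,A_p)$ and $\B=(B_1,\ldots,B_q)$ have positive components, and let $\a\in\C^p$, $\b\in\C^q$. The Fox-Wright function \cite{Fox,Wright}, familiar in particular from fractional calculus \cite{KST}, is
\begin{equation}\label{eq:def}
{_{p}\Psi_q}\left(\left.\!\!\begin{array}{c}(\a,\A)\\(\b,\B)\end{array}\right|z\!\right)
=\sum_{n=0}^{\infty}\frac{\Gamma(\A n+\a)}{\Gamma(\B n+\b)}\frac{z^n}{n!}.
\end{equation}
Our only standing assumptions are that the terms of this series make sense and that its radius of convergence is finite and positive:
\begin{equation}\label{eq:standing}
A_kn+a_k\notin\Z_{\le0}\quad(1\le k\le p,\ n\in\Z_{\ge0}),\qquad \sum\nolimits_{j=1}^qB_j-\sum\nolimits_{k=1}^pA_k=-1.
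\end{equation}
To account for $n!$ we put $B_0=b_0=1$. These two numbers are not included in the vectors $\B$, $\b$. Set
\begin{gather*}
\rho=\prod_{k=1}^{p}A_k^{-A_k}\prod_{j=1}^{q}B_j^{B_j},\qquad
\mu=\sum_{j=1}^{q}b_j-\sum_{k=1}^{p}a_k+\frac{p-q-1}{2},\\
\nu=(2\pi)^{(p-q-1)/2}\prod_{k=1}^{p}A_k^{a_k-1/2}\prod_{j=1}^{q}B_j^{1/2-b_j}.
\end{gather*}
The radius of convergence of \eqref{eq:def} is $\rho$, and we work with the rescaled function
\begin{equation}\label{eq:F}
F(z)={_{p}\Psi_q}\left(\left.\!\!\begin{array}{c}(\a,\A)\\(\b,\B)\end{array}\right|\rho z\!\right)=\sum_{n=0}^\infty G(n)z^n,
\qquad G(s)=\frac{\rho^s\,\Gamma(\A s+\a)}{\Gamma(\B s+\b)\Gamma(s+1)}.
\end{equation}
By a theorem of Braaksma \cite[Theorem~18]{Braaksma}, $F$ extends holomorphically to $\C\setminus[1,\infty)$.

If all scaling factors equal one, $F$ is a generalized hypergeometric function. Its behavior at $z=1$ is then governed by a Fuchsian differential equation and was described by N{\o}rlund \cite{Norlund} and B\"uhring \cite{Buehring}, among others. For general scaling factors the strongest result known to us is due to Karp and Prilepkina \cite[Theorem~2]{KP}.

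\begin{thspecial}\label{th:KP}
Let $\min(\A,\B)>1/6$, $\Re(a_k)>0$ for all $k$, and $\mu\notin\Z$. Then, with certain coefficients $R_m$ and $W_m$,
\begin{equation}\label{eq:main}
F(z)=(1-z)^{\mu}\sum_{m=0}^{\infty}R_m(1-z)^m+\sum_{m=0}^{\infty}W_m(1-z)^m
\end{equation}
for $|1-z|<1/2$, $z\notin[1,\infty)$.
\end{thspecial}

The coefficients are expressed in \cite{KP} through those of a series for the delta-neutral Fox $H$ function found in \cite{KP2017,Karp}. Integer $\mu$ is treated in \cite[Theorem~3]{KP} under the same restrictions. Conjecture~1 of \cite{KP} asserts that all series in these expansions have radius of convergence one. Open problem~1 there asks for an expansion, convergent or merely asymptotic, when $\min(\A,\B)<1/6$.

Two other works are close to our subject. Karp \cite[Theorem~6]{Karp} showed that the series for the $H$ function just mentioned converges in the disk of radius $2\sin(\pi\min(\A,\B,1/6))$. This number is stated there as the radius of convergence. The argument yields it as a lower bound, and cancellations among the gamma factors can make the radius larger. Costin and Xia \cite{CX} developed a general method for recovering the singularities of a function whose Taylor coefficients are Laplace transforms. Neither paper determines the radii in \eqref{eq:main}.

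We remove all restrictions on the parameters in Theorem~\ref{th:KP} and compute these radii exactly. The answer depends on two objects. The first is a real number. For $\tau\in\R\setminus\{0\}$ put
\begin{equation}\label{eq:c}
c(\tau)=\sum_{\substack{1\le k\le p\\ \tau/A_k\in\Z}}A_ke^{-2\pi i\tau a_k/A_k}-\sum_{\substack{0\le j\le q\\ \tau/B_j\in\Z}}B_je^{-2\pi i\tau b_j/B_j},
\end{equation}
and define
$$
\T=\{\tau\ne0:c(\tau)\ne0\},\qquad \kappa=\min\{|\tau|:\tau\in\T\},
$$
with $\kappa=\infty$ if $\T$ is empty. Clearly $\kappa\ge\min(\A,\B,1)$, with equality whenever this minimum is attained by only one of the $p+q+1$ numbers involved. The second object is the meromorphic function
\begin{equation}\label{eq:P}
P(s)=\frac{\Gamma(1-\b-\B s)}{\Gamma(1-\a-\A s)}.
\end{equation}
It is entire exactly when the multiset $\{(n-b_j)/B_j: 1\le j\le q,\ n\in\Z_{\ge1}\}$ is contained in the multiset $\{(n-a_k)/A_k: 1\le k\le p,\ n\in\Z_{\ge1}\}$. For any meromorphic function $Q$ let
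\begin{equation}\label{eq:r}
r(Q)=\begin{cases}
2\sin\big(\pi\min(\kappa,1/6)\big)&\text{if $Q$ has a pole},\\
2\sin(\pi\kappa)&\text{if $Q$ is entire and $\kappa\le1/2$},\\
\infty&\text{if $Q$ is entire and $\kappa>1/2$}.
\end{cases}
\end{equation}
We prove that \eqref{eq:main} holds whenever $\mu\notin\Z$, and that both series have radius of convergence exactly $r(P)$.

Our tools are classical. Expanding the quotient of sines produced by the reflection formula into exponentials is Braaksma's device \cite{Braaksma}, also used in \cite{Karp}. The truncated Laplace integrals of Section~2 are, up to normalization, \'Ecalle's majors. Sauzin \cite{Sauzin} discusses them, and the link between the reflection formula and the Stokes phenomenon, for a single gamma function. Reading asymptotic exponents from the poles of an integrand is surveyed in \cite{FGS}. For the Abel-Plana formula and Darboux's method see \cite[Chapter~8]{Olver}.

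Section~2 contains the auxiliary results and the main theorem, and Section~3 deals with integer $\mu$. In Section~4 we describe $F$ on all other sheets. In Section~5 we return to the conjecture from \cite{KP} and give examples.

\section{The expansion near the singularity}

Until Theorem~\ref{th:main}, $\mu$ is an arbitrary complex number. We begin with the coefficients. The Bernoulli-N{\o}rlund polynomials are generated by $t^\sigma e^{xt}/(e^t-1)^\sigma=\sum_{k\ge0}\Be_k^{(\sigma)}(x)t^k/k!$, and $\Be_k=\Be_k^{(1)}$. Stirling's series gives
\begin{equation}\label{eq:Stirling}
G(s)\sim\nu\sum_{n=0}^\infty l_ns^{-\mu-1-n},\qquad s\to\infty,\quad|\arg s|\le\pi-\varepsilon,
\end{equation}
locally uniformly in $\a$, $\b$. Here, as in \cite{KP2017,KP}, $l_0=1$ and
$$
l_n=\frac1n\sum_{m=1}^nq_ml_{n-m},\qquad
q_m=\frac{(-1)^{m+1}}{m+1}\Bigg[\sum_{k=1}^p\frac{\Be_{m+1}(a_k)}{A_k^m}-\sum_{j=0}^q\frac{\Be_{m+1}(b_j)}{B_j^m}\Bigg].
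$$
Define
\begin{equation}\label{eq:gamma}
\gamma_m=\nu\sum_{n=0}^m\binom{\mu+m}{m-n}\Be^{(\mu+m+1)}_{m-n}(1)\,l_n.
\end{equation}
The first lemma is the usual rearrangement of \eqref{eq:Stirling} in inverse factorials.

\begin{lemma}\label{lm:factorial}
For every $K\in\Z_{\ge0}$, as $n\to\infty$,
$$
G(n)=\sum_{k=0}^K\gamma_k\frac{\Gamma(n-\mu-k)}{n!}+\Oh\big(n^{-\Re\mu-K-2}\big).
$$
\end{lemma}
\textbf{Proof.} Substituting $x=e^t-1$ in Cauchy's formula, we see that the coefficient of $x^j$ in $(\log(1+x)/x)^\beta$ is $\Be_j^{(\beta+j+1)}(1)/j!$. Thus $t^\beta=\sum_{j\ge0}\Be_j^{(\beta+j+1)}(1)(e^t-1)^{\beta+j}/j!$ for small $t>0$. For $\Re\beta>-1$ the Laplace transform of $(e^t-1)^\beta$ is $\Gamma(\beta+1)\Gamma(s-\beta)/\Gamma(s+1)$, so Watson's lemma yields
$$
s^{-\beta-1}\sim\sum_{j=0}^\infty\binom{\beta+j}{j}\Be_j^{(\beta+j+1)}(1)\frac{\Gamma(s-\beta-j)}{\Gamma(s+1)},\qquad s\to+\infty.
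$$
After expansion in powers of $1/s$ this is a family of polynomial identities in $\beta$, so it holds for all $\beta$. It remains to take $\beta=\mu+n$ in the $n$-th term of \eqref{eq:Stirling}. $\hfill\square$

\medskip
Next we introduce the reflected counterpart of $G$,
$$
G^*(s)=-(2\pi)^{p-q-1}\rho^s\,\Gamma(-s)P(s).
$$
The reflection formula and the identity $2\sin\pi x=e^{\mp i\pi(x-1/2)}(1-e^{\pm2\pi ix})$ give, for either choice of sign,
\begin{equation}\label{eq:reflection}
\frac{G^*(s)}{G(s)}=-\frac{\prod_{k=1}^p2\sin\pi(A_ks+a_k)}{\prod_{j=0}^q2\sin\pi(B_js+b_j)}=e^{\pm i\pi\mu}T_\pm(s),
\end{equation}
where
$$
T_\pm(s)=\frac{\prod_{k=1}^p(1-e^{\pm2\pi i(A_ks+a_k)})}{\prod_{j=0}^q(1-e^{\pm2\pi i(B_js+b_j)})}.
$$
Fix $Y>0$ such that every exponential in $T_\pm$ has modulus at most $1/2$ for $\pm\Im s\ge Y$. All poles of $G$ and $G^*$ then lie in the strip $|\Im s|<Y$. Fix also an integer $N\ge1$ such that $G$ has no poles in $\Re s\ge N$ and $G^*$ has none in $\Re s\le-N$. By Stirling's formula $G$ is $\Oh(|s|^{-\Re\mu-1})$ for large $s$ with $\Re s\ge0$, and so is $G^*$ for large $s$ with $\Re s\le0$. As $T_\pm$ and $1/T_\pm$ are bounded for $\pm\Im s\ge Y$, it follows that
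\begin{equation}\label{eq:growth}
|G(s)|+|G^*(s)|=\Oh\big(|s|^{-\Re\mu-1}\big),\qquad|\Im s|\ge Y.
\end{equation}

Expanding the logarithm of each factor of $T_\pm$ explains the definition \eqref{eq:c}:
\begin{equation}\label{eq:logT}
\log T_\pm(s)=-\sum_{\mp\tau>0}\frac{c(\tau)}{|\tau|}e^{-2\pi i\tau s},\qquad\pm\Im s\ge Y.
\end{equation}
Exponentiating, we obtain absolutely convergent series
\begin{equation}\label{eq:C}
\frac1{T_\pm(s)}=\sum_{\mp\lambda\ge0}C_\lambda e^{-2\pi i\lambda s},\qquad
T_\pm(s)=\sum_{\mp\lambda\ge0}C^*_\lambda e^{-2\pi i\lambda s},\qquad C_0=C_0^*=1.
\end{equation}
For $\lambda\ne0$ the coefficients $C_\lambda$, $C_\lambda^*$ vanish unless $\lambda$ is a sum of elements of $\T$ of one sign. Such sums form a locally finite set. The terms with $|\lambda|\ge L$ add up to $\Oh(e^{-2\pi L|\Im s|})$. Moreover,
\begin{equation}\label{eq:firstC}
C_\lambda=C^*_\lambda=0\quad(0<|\lambda|<\kappa),\qquad C^*_{\pm\kappa}=-c(\pm\kappa)/\kappa\quad(\kappa<\infty).
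\end{equation}

We pass to the variable $w=\log z$. Let $\Pi$ and $\Pi^*$ be the open left and right half-planes, and put
$$
\Sigma_L=\{w:|\Im w|<2\pi L\},\qquad\Omega_+=\C\setminus i(-\infty,0],\qquad\Omega_-=\C\setminus i[0,\infty).
$$
A function holomorphic in $\Pi$ or in $\Pi^*$ is called \emph{regular} at a point of the imaginary axis if it extends holomorphically to a disk around that point, and \emph{singular} there otherwise. Let $f(w)=F(e^w)$ for $w\in\Pi$, and for $\pm\Im w>0$ let
$$
M_\pm(w)=\int_N^{N\pm i\infty}G(s)e^{sw}ds,\qquad M^*_\pm(w)=\int_{-N}^{-N\pm i\infty}G^*(s)e^{sw}ds.
$$

\begin{lemma}\label{lm:M}
\emph{(a)} The functions $M_\pm$ and $M_\pm^*$ extend holomorphically to $\Omega_\pm$. We have $M_+=M_-=:M$ in $\Pi$ and $M_+^*=M_-^*=:M^*$ in $\Pi^*$. For some $d>0$, $M_\pm(w)=\Oh(|w|^{-d})$ as $w\to0$ with $\pm\Im w\ge0$.

\emph{(b)} For every $L>0$ the differences
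$$
M_\pm(w)-e^{\mp i\pi\mu}\!\!\sum_{0\le\mp\lambda<L}\!\!C_\lambda M^*_\pm(w-2\pi i\lambda),\qquad
M^*_\pm(w)-e^{\pm i\pi\mu}\!\!\sum_{0\le\mp\lambda<L}\!\!C^*_\lambda M_\pm(w-2\pi i\lambda)
$$
extend holomorphically to the half-plane $\pm\Im w>-2\pi L$.

\emph{(c)} The function $f-M$ extends holomorphically to $\Pi\cup\Sigma_1$.

\emph{(d)} The functions $M$ and $M^*$ are singular at $0$ and regular at all other points of the imaginary axis.
\end{lemma}
\textbf{Proof.} (a) Replace the part of the path beyond $N\pm iY$ by the ray $N\pm iY+e^{\pm i\theta}[0,\infty)$, where $0\le\theta\le\pi$. By \eqref{eq:growth} the new integral is holomorphic in the half-plane $\Re(e^{\pm i\theta}w)<0$. By Cauchy's theorem these integrals agree on overlaps, and the half-planes cover $\Omega_\pm$. For $\theta=0$ both paths can be deformed to the real axis, so that
\begin{equation}\label{eq:Mreal}
M_\pm(w)=\int_N^\infty G(s)e^{sw}ds,\qquad w\in\Pi.
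\end{equation}
The same argument applies to $M_\pm^*$, with $\theta=\pi$ in the last step. The bound at the origin follows from \eqref{eq:growth} on choosing $\theta$ with $e^{\pm i\theta}w=-|w|$.

(b) Up to entire functions of $w$, both $M_\pm$ and $M^*_\pm$ may be computed along the ray $\pm i[Y,\infty)$. On this ray insert \eqref{eq:reflection} and \eqref{eq:C}. The terms with $|\lambda|<L$ give the stated sums. The rest of the integrand is $e^{sw}$ times $\Oh(|s|^{-\Re\mu-1}e^{-2\pi L|s|})$, so its integral is holomorphic for $\pm\Im w>-2\pi L$.

(c) For $w<0$ apply the Abel-Plana formula to $g(s)=G(s)e^{sw}$ in $\Re s\ge N$. In view of \eqref{eq:Mreal},
$$
f(w)-M(w)=\sum_{n=0}^{N-1}g(n)+\frac{g(N)}2+i\int_0^\infty\frac{g(N+iy)-g(N-iy)}{e^{2\pi y}-1}\,dy.
$$
The right-hand side is holomorphic for $w\in\Sigma_1$.

(d) Regularity away from $0$ follows from (a). For a non-negative integer $m>\Re\mu$, formulas \eqref{eq:Stirling} and \eqref{eq:Mreal} give $M^{(m)}(w)\sim\nu\Gamma(m-\mu)(-w)^{\mu-m}$ as $w\uparrow0$. Since $\nu\ne0$, $M$ is singular at $0$. By (b) with small $L$, the function $M_+^*-e^{i\pi\mu}M_+$ is holomorphic near $0$. Hence $M^*$ is singular there as well. $\hfill\square$

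\medskip
The singular part of $F$ will be expressed through the function
$$
h(w)=\frac{M_+^*(w)-M_-^*(w)}{2\pi i},\qquad w\in\Pi.
$$
By Lemma~\ref{lm:M}(b) and \eqref{eq:firstC}, the function $E=(e^{i\pi\mu}M_+-M_+^*)-(e^{-i\pi\mu}M_--M_-^*)$ is holomorphic in the whole strip $\Sigma_\kappa$. By Lemma~\ref{lm:M}(a),
\begin{equation}\label{eq:E}
E=\begin{cases}2i\sin(\pi\mu)M-2\pi ih&\text{in }\Pi\cap\Sigma_\kappa,\\
e^{i\pi\mu}M_+-e^{-i\pi\mu}M_-&\text{in }\Pi^*\cap\Sigma_\kappa.\end{cases}
\end{equation}
The next lemma identifies the two possible obstacles to convergence, namely $z=0$ and $z=e^{\pm2\pi i\kappa}$.

\begin{lemma}\label{lm:h}
\emph{(a)} For $j\in\{0,1\}$ the following statements are equivalent:
\begin{itemize}
\item[\emph{(i)}] $(s+1)^jP(s)$ is entire;
\item[\emph{(ii)}] $e^{jw}h(w)=U(e^w)$ in $\Pi$, with $U$ holomorphic in the unit disk;
\item[\emph{(iii)}] for small $z>0$, $z^jh(\log z)$ agrees with a function holomorphic at $z=0$.
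\end{itemize}

\emph{(b)} If $\kappa<\infty$, then the function
\begin{equation}\label{eq:hkappa}
h(w)\mp\frac{e^{\mp i\pi\mu}c(\pm\kappa)}{2\pi i\kappa}f(w\mp2\pi i\kappa)
\end{equation}
is regular at $\pm2\pi i\kappa$. In particular, $h$ is singular at one of these two points at least.
\end{lemma}
\textbf{Proof.} (a) Taking $\theta=0$ in the proof of Lemma~\ref{lm:M}(a), we see that $2\pi ih(w)$ is the integral of $G^*(s)e^{sw}$ along the clockwise boundary of the half-strip $\Re s>-N$, $|\Im s|<Y$. The denominator in \eqref{eq:reflection} has a bounded number of zeros in each vertical strip of width one. We can therefore choose $X_n\in(n,n+1)$ whose distances from the real parts of these zeros are bounded below by a positive constant. By \eqref{eq:Stirling} and \eqref{eq:reflection}, $G^*(s)=\Oh(n^{-\Re\mu-1})$ for $\Re s=X_n$, $|\Im s|\le Y$. Moving the vertical side of the contour to $\Re s=X_n$ gives
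\begin{equation}\label{eq:residues}
h(w)=-\sum_{\Re s<X_n}\operatorname{res}\big[G^*(s)e^{sw}\big]+I_n(w).
\end{equation}
Here $I_n(w)\to0$ as $n\to\infty$ for fixed $w\in\Pi$, and $I_n(w)=\Oh(e^{X_nw})$ as $w\to-\infty$ for fixed $n$.

Statement (i) says that $G^*(s)/\Gamma(-j-s)$ is entire, that is, all poles of $G^*$ are simple and belong to $\Z_{\ge-j}$. In that case \eqref{eq:residues} represents $e^{jw}h(w)$ by a power series in $e^w$ convergent throughout $\Pi$, which is (ii). Obviously (ii) implies (iii).

Assume (iii). A pole $s_0$ of order $k$ contributes to \eqref{eq:residues} the product of $e^{s_0w}$ and a polynomial in $w$ of degree exactly $k-1$. By (iii), the sum of residues differs from a linear combination of $e^{mw}$, $-j\le m\le n$, by $\Oh(e^{X_nw})$ as $w\to-\infty$. This difference is a finite sum $\sum_\ell p_\ell(w)e^{s_\ell w}$ with polynomials $p_\ell$ and distinct $s_\ell$ satisfying $\Re s_\ell<X_n$. Its integral against $e^{-sw}$ over $(-\infty,0)$ is holomorphic for $\Re s<X_n$. On the other hand, this integral is a rational function with a pole at each $s_\ell$ for which $p_\ell\ne0$. So all $p_\ell$ vanish. Since $n$ is arbitrary, (i) follows.

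(b) The function $M_\pm^*$ is holomorphic at $\pm2\pi i\kappa$. To $M_\mp^*$ we apply Lemma~\ref{lm:M}(b) with $L>\kappa$. By Lemma~\ref{lm:M}(d), only the term with $\lambda=\pm\kappa$ can be singular at $\pm2\pi i\kappa$. Its coefficient is given by \eqref{eq:firstC}, and Lemma~\ref{lm:M}(c) allows us to replace $M$ by $f$. Finally, $f$ is singular at $0$, and $c(\kappa)$, $c(-\kappa)$ are not both zero. $\hfill\square$

\medskip
Put $\kappa_1=\min(\kappa,1)$ and $D=\Pi\cup\Sigma_{\kappa_1}$. The last lemma turns information of this kind into a radius of convergence.

\begin{lemma}\label{lm:radius}
Let $g$ be holomorphic in $D$. If $\kappa<1$, assume that $g|_\Pi$ is singular at one of the points $\pm2\pi i\kappa$ at least. Let $r$ be the radius of convergence of the Taylor series of $g(\log z)$ at $z=1$.

\emph{(a)} If $g(\log z)$ does not agree for small $z>0$ with a function holomorphic at $0$, then $r=2\sin(\pi\min(\kappa,1/6))$.

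\emph{(b)} If $g(w)=U(e^w)$ in $\Pi$ with $U$ holomorphic in the unit disk, then $r=2\sin(\pi\kappa)$ for $\kappa\le1/2$, and $r=\infty$ for $\kappa>1/2$.
\end{lemma}
\textbf{Proof.} Let $V(z)$ be the sum of the Taylor series. Suppose that $\kappa\le1/2$ and $r>2\sin\pi\kappa$. Then the arc $\{e^{i\vartheta}:|\vartheta|\le2\pi\kappa\}$ lies in the disk of convergence. So $V(e^w)$ is holomorphic in a convex neighborhood of the segment $[-2\pi i\kappa,2\pi i\kappa]$ and continues $g$ to it, contrary to the assumption. Hence $r\le2\sin\pi\kappa$ whenever $\kappa\le1/2$. In case (a) we also have $r\le1$. This proves the upper bounds.

For $z=|z|e^{i\vartheta}$ with $|\vartheta|\le\pi$ we have $|1-z|^2=(|z|-1)^2+4|z|\sin^2(\vartheta/2)$. Consequently, for $0<t\le1/2$,
\begin{equation}\label{eq:geometry}
|1-z|\le2\sin\pi t,\quad z\ne e^{\pm2\pi it}\qquad\Longrightarrow\qquad|z|<1\ \text{ or }\ |\vartheta|<2\pi t.
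\end{equation}
For $t=\min(\kappa,1/6)$ the disk $|1-z|<2\sin\pi t$ lies in the right half-plane, and by \eqref{eq:geometry} the logarithm maps it into $D$. This proves (a).

In case (b) with $\kappa\le1/2$, the functions $U(z)$ and $g(\log z)$ define one holomorphic function in the union of the unit disk and the sector $|\vartheta|<2\pi\kappa$. By \eqref{eq:geometry} this union contains the disk $|1-z|<2\sin\pi\kappa$. If $\kappa>1/2$, the strip $\Sigma_{\kappa_1}$ is wider than $2\pi$. The identity $g(w+2\pi i)=g(w)$ holds in $\Pi$, and so persists whenever both points lie in $\Sigma_{\kappa_1}$. Thus $U$ extends to an entire function. $\hfill\square$

\medskip
We can now prove the main theorem.

\begin{theorem}\label{th:main}
Assume \eqref{eq:standing} and let $\mu\notin\Z$. With $G$ from \eqref{eq:F} and $\gamma_m$ from \eqref{eq:gamma}, put
\begin{align}
R_m&=\Gamma(-\mu-m)\gamma_m,\label{eq:Rm}\\
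W_m&=(-1)^m\sum_{n=m}^\infty\binom nm\Bigg\{G(n)-\sum_{k=0}^K\gamma_k\frac{\Gamma(n-\mu-k)}{n!}\Bigg\},\label{eq:Wm}
\end{align}
where $K\in\Z_{\ge0}$ satisfies $K>m-1-\Re\mu$. The series \eqref{eq:Wm} converges absolutely and its sum does not depend on $K$. Each of the two power series in \eqref{eq:main} has radius of convergence exactly $r(P)$, defined by \eqref{eq:P} and \eqref{eq:r}. Expansion \eqref{eq:main} holds for $|1-z|<r(P)$, $z\notin[1,\infty)$.
\end{theorem}
\textbf{Proof.} In $\Pi$ we have $f(w)=(1-e^w)^\mu u(w)+v(w)$, where
\begin{equation}\label{eq:uv}
u(w)=\frac{\pi h(w)}{\sin(\pi\mu)(1-e^w)^{\mu}},\qquad v(w)=f(w)-\frac{\pi h(w)}{\sin\pi\mu}.
\end{equation}
We first continue $u$ and $v$ to $D$. Let $E_0=E/(2i\sin\pi\mu)$. By \eqref{eq:E}, $v=f-M+E_0$ in $\Pi\cap\Sigma_\kappa$, so $v$ is holomorphic in $D$ by Lemma~\ref{lm:M}(c).

Continue the principal branch of $\log(-w)$ from $\Pi$ to $\Omega_\pm$. In $\Pi^*$ it becomes $\log w\mp i\pi$. The two functions $(-w)^{-\mu}(M_\pm-E_0)$, holomorphic in $\Omega_\pm\cap\Sigma_\kappa$, agree in $\Pi\cap\Sigma_\kappa$. In $\Pi^*\cap\Sigma_\kappa$ their difference is
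$$
w^{-\mu}\big(e^{i\pi\mu}M_+-e^{-i\pi\mu}M_--E\big)=0
$$
by \eqref{eq:E}. They therefore define one function $\chi$ holomorphic in $\Sigma_\kappa\setminus\{0\}$. By the bound in Lemma~\ref{lm:M}(a), $\chi$ has at most a pole at $0$. By \eqref{eq:E} again, $u(w)=\big((e^w-1)/w\big)^{-\mu}\chi(w)$ in $\Pi\cap\Sigma_{\kappa}$, and $\log((e^w-1)/w)$ is holomorphic in $\Sigma_1$. Hence $u$ is holomorphic in $D$ except possibly for a pole at $0$. Near $z=1$ we have thus obtained
$$
F(z)=(1-z)^\mu R(z)+W(z),\qquad R(z)=u(\log z),\quad W(z)=v(\log z),
$$
with $R$ meromorphic and $W$ holomorphic at $1$.

We now identify the coefficients. Take $m$ and $K$ as in the statement and put
$$
F_K(z)=F(z)-\sum_{k=0}^K\Gamma(-\mu-k)\gamma_k(1-z)^{\mu+k}=\sum_{n=0}^\infty d_nz^n.
$$
By the binomial theorem $d_n$ is the expression in braces in \eqref{eq:Wm}. Lemma~\ref{lm:factorial} gives $\sum n^m|d_n|<\infty$. So $F_K\in C^m[0,1]$ and $F_K^{(m)}(1)=m!\sum_n\binom nmd_n$. On the other hand, $F_K-W=\sum_k\varepsilon_k(1-z)^{\mu+k}$ near $1$, with finitely many negative indices $k$. Since $\mu\notin\Z$, differentiation annihilates none of these powers. Boundedness of the $m$-th derivative therefore forces $\varepsilon_k=0$ for $\Re\mu+k<m$, and all such $k$ satisfy $k\le K$. As $m$ is arbitrary, $R$ is holomorphic at $1$ and has the coefficients \eqref{eq:Rm}. It follows that $\varepsilon_k=0$ for all $k\le K$, so that
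$$
(F_K-W)^{(m)}(z)=\Oh\big((1-z)^{\Re\mu+K+1-m}\big)\to0,\qquad z\uparrow1.
$$
Thus \eqref{eq:Wm} equals $(-1)^mW^{(m)}(1)/m!$, as required.

It remains to apply Lemma~\ref{lm:radius} to $u$ and to $v$. If $\kappa<1$, then $f$ is regular at $\pm2\pi i\kappa$ by Lemma~\ref{lm:M}(c),(d), and $(1-e^w)^{\mu}$ is regular and non-zero there. By \eqref{eq:uv} and Lemma~\ref{lm:h}(b), both $u$ and $v$ are singular at one of these points. Further, $F(z)$ and $(1-z)^{\pm\mu}$ are holomorphic in the unit disk. Lemma~\ref{lm:h}(a) with $j=0$ therefore puts both $u$ and $v$ in case (a) of Lemma~\ref{lm:radius} if $P$ has a pole, and in case (b) if $P$ is entire. So both radii equal $r(P)$. The identity \eqref{eq:main} extends to the whole slit disk by analytic continuation. $\hfill\square$

\medskip
\textbf{Remark.} An expansion of the form \eqref{eq:main} is unique, so under the hypotheses of Theorem~\ref{th:KP} the numbers \eqref{eq:Rm}, \eqref{eq:Wm} coincide with those of \cite{KP}. The terms of \eqref{eq:Wm} are $\Oh(n^{m-\Re\mu-K-2})$, so any algebraic rate of convergence can be reached by increasing $K$.

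\medskip
The case $m=0$ frees the continuation in parameters obtained in \cite[Corollary~2]{KP} from its restrictions.

\begin{corollary}\label{cr:value}
For any positive $\A$, $\B$ as in \eqref{eq:standing}, the coefficient $W_0$ is holomorphic on the set of all $(\a,\b)$ satisfying \eqref{eq:standing} and $\mu\notin\Z$. It equals $F(1)$ when $\Re\mu>0$.
\end{corollary}
\textbf{Proof.} The estimate in Lemma~\ref{lm:factorial} is locally uniform in $(\a,\b)$, hence so is the convergence in \eqref{eq:Wm}. For the second claim let $z\uparrow1$ in \eqref{eq:main}. $\hfill\square$

\medskip
When the radius is less than one, we can also say precisely how the coefficients grow.

\begin{corollary}\label{cr:asymp}
Let $\mu\notin\Z$ and $\kappa<1/6$. Put $\zeta_\pm=e^{\pm2\pi i\kappa}$ and $\beta_\pm=\pm ie^{\mp i\pi\mu}c(\pm\kappa)/(2\kappa\sin\pi\mu)$. Then, as $m\to\infty$,
$$
W_m=\frac{\nu}{m^{\mu+1}}\Bigg\{\beta_+\frac{(1-\zeta_-)^\mu}{(1-\zeta_+)^m}+\beta_-\frac{(1-\zeta_+)^\mu}{(1-\zeta_-)^m}+\Oh\bigg(\frac1{m(2\sin\pi\kappa)^m}\bigg)\Bigg\}.
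$$
\end{corollary}
\textbf{Proof.} By \eqref{eq:geometry}, the only possible singularities of $W$ on its circle of convergence are $\zeta_\pm$. By \eqref{eq:hkappa} and \eqref{eq:uv}, $W(z)-\beta_\pm F(z/\zeta_\pm)$ is holomorphic at $\zeta_\pm$. So the singular part of $W$ there is $\beta_\pm(1-z/\zeta_\pm)^\mu R(z/\zeta_\pm)$, where $R(1)=\nu\Gamma(-\mu)$. Since
$$
1-\frac z{\zeta_\pm}=(1-\zeta_\mp)\Big(1-\frac{1-z}{1-\zeta_\pm}\Big),
$$
the claim follows from Darboux's theorem applied in the variable $1-z$. $\hfill\square$

\section{Integer $\mu$: the logarithmic expansions}

For integer $\mu$ the powers $\Gamma(-\mu-k)(1-z)^{\mu+k}$ have to be replaced by $\Phi_{\mu+k}$, where
$$
\Phi_m(z)=\sum_{n=0}^\infty\phi_m(n)z^n=\begin{cases}(-m-1)!\,(1-z)^m,&m<0,\\[4pt]
\dfrac{(-1)^{m+1}}{m!}(1-z)^m\log(1-z),&m\ge0.\end{cases}
$$
The binomial series and its derivative with respect to the exponent give
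$$
\phi_m(n)=\frac{\Gamma(n-m)}{n!}\quad(n>m),\qquad
\phi_m(n)=(-1)^{m+n+1}\frac{\psi(m+1)-\psi(m-n+1)}{n!\,(m-n)!}\quad(n\le m),
$$
where $\psi=\Gamma'/\Gamma$. Unlike in Theorem~\ref{th:main}, the two series below may have different radii, because $\log(1-z)$ vanishes at $z=0$.

\begin{theorem}\label{th:log}
Assume \eqref{eq:standing} and let $\mu\in\Z$. Then
\begin{equation}\label{eq:log}
F(z)=\sum_{m=\mu}^{-1}(-m-1)!\,\gamma_{m-\mu}(1-z)^m+\log(1-z)\!\!\sum_{m=\max(\mu,0)}^\infty\!\!S_m(1-z)^m+\sum_{m=0}^\infty W_m(1-z)^m,
\end{equation}
where the first sum is empty for $\mu\ge0$ and, for any integer $K\ge\max(0,m-\mu)$,
$$
S_m=\frac{(-1)^{m+1}}{m!}\gamma_{m-\mu},\qquad
W_m=(-1)^m\sum_{n=m}^\infty\binom nm\Bigg\{G(n)-\sum_{k=0}^K\gamma_k\phi_{\mu+k}(n)\Bigg\}.
$$
The last series converges absolutely. The power series with coefficients $S_m$ has radius of convergence exactly $r(P)$. The one with coefficients $W_m$ has radius exactly $r\big((s+1)P(s)\big)$, which is at least $r(P)$. Expansion \eqref{eq:log} holds for $|1-z|<r(P)$, $z\notin[1,\infty)$.
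\end{theorem}
\textbf{Proof.} In $\Pi$ put $u=(-1)^\mu h$ and $v=f-u\log(1-e^w)$. By \eqref{eq:E}, $u$ is continued to $\Sigma_\kappa$ by $-(-1)^\mu E/(2\pi i)$, and $M_+-M_-=-2\pi iu$ in $\Pi^*\cap\Sigma_\kappa$. Hence the two functions $M_\pm-u\log(-w)$, with the branches used in the proof of Theorem~\ref{th:main}, agree on both sides of the imaginary axis. They define a function $\chi$ holomorphic in $\Sigma_\kappa\setminus\{0\}$, with at most a pole at $0$ by Lemma~\ref{lm:M}(a). Since
$$
v=(f-M)+\chi-u\log\big((e^w-1)/w\big),
$$
$v$ is holomorphic in $D$ except possibly for a pole at $0$. So $F(z)=S(z)\log(1-z)+V(z)$, where $S(z)=u(\log z)$ is holomorphic and $V(z)=v(\log z)$ is meromorphic at $1$.

Take $m\ge0$ and $K\ge\max(0,m-\mu)$. By Lemma~\ref{lm:factorial}, the Taylor coefficients $d_n$ of $F_K=F-\sum_{k=0}^K\gamma_k\Phi_{\mu+k}$ satisfy $\sum n^m|d_n|<\infty$, so $F_K\in C^m[0,1]$. Write $F_K=\widetilde S\log(1-z)+W$, where $\widetilde S=S-\sum_{n=\max(\mu,0)}^{\mu+K}S_n(1-z)^n$ and $W$ is $V$ minus the first sum in \eqref{eq:log}. Boundedness of $F_K$ as $z\uparrow1$ shows that $W$ has no pole at $1$. Boundedness of $F_K^{(m)}$ then shows that $\widetilde S=\Oh((1-z)^{m+1})$. As $m$ is arbitrary, the numbers $S_m$ are the coefficients of $S$. Moreover, $W^{(m)}(1)=F_K^{(m)}(1)=m!\sum_n\binom nmd_n$, which is the formula for $W_m$.

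Lemmas~\ref{lm:h} and~\ref{lm:radius}, with $j=0$, give the radius $r(P)$ for $S$. The function $W(e^w)$ is holomorphic in $D$. In $\Pi$ it differs from $-(-1)^\mu h(w)\log(1-e^w)$ by a function of $z=e^w$ that is holomorphic in $\C\setminus[1,\infty)$. For $\kappa<1$ the factor $\log(1-e^w)$ is regular and non-zero at $\pm2\pi i\kappa$, so $W(e^w)$ is singular at one of these points. The function $z^{-1}\log(1-z)$ is holomorphic and free of zeros in the unit disk. Thus Lemma~\ref{lm:h}(a) with $j=1$ decides which case of Lemma~\ref{lm:radius} applies, and the radius for $W$ is $r((s+1)P(s))$. $\hfill\square$

\medskip
For instance, $\A=\a=(1,1)$, $\B=(1)$, $\b=(2)$ gives $F(z)=-z^{-1}\log(1-z)$. Here $P(s)=-1/((s+1)\Gamma(-s))$, and the two radii are $1$ and $\infty$.

\section{The behavior beyond the branch cut}

Braaksma \cite{Braaksma} continued $H$ functions across the circle of convergence, sector by sector. Lemma~\ref{lm:M} allows us to repeat such crossings indefinitely and to keep track of the singularities. Let $\Lambda$ be the additive subgroup of $\R$ generated by $1$ and $\T$.

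Let $(\omega_\lambda)_{\lambda\in\R}$ be complex numbers vanishing outside a locally finite subset of $\R$ contained in $\Lambda$. We say that a function $g$ holomorphic in $\Pi$ \emph{has weights} $\omega_\lambda$ if, for every $L>0$,
\begin{equation}\label{eq:weights}
g(w)-\sum_{|\lambda|<L}\omega_\lambda M(w-2\pi i\lambda)
\end{equation}
extends holomorphically to $\Sigma_L$. For $g$ holomorphic in $\Pi^*$ we use the same definition with $M^*$ in place of $M$. Terms with $|\lambda|\ge L$ extend holomorphically to $\Sigma_L$, so it suffices to check the condition for arbitrarily large $L$. By Lemma~\ref{lm:M}(d), the weights are unique, and $g$ is singular at $2\pi i\lambda$ if and only if $\omega_\lambda\ne0$.

\begin{theorem}\label{th:sheets}
Assume \eqref{eq:standing}.

\emph{(a)} The function $f(w)=F(e^w)$ has weights $\omega_\lambda=1$ for $\lambda\in\Z$ and $\omega_\lambda=0$ otherwise.

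\emph{(b)} Let $g$ have weights $\omega_\lambda$ in $\Pi$, and let $\eta\in\R$, $\omega_\eta=0$. Then the continuation of $g$ through the point $2\pi i\eta$ is holomorphic in all of $\Pi^*$ and has weights
\begin{equation}\label{eq:crossing}
\omega'_\lambda=e^{i\pi\mu\operatorname{sgn}(\lambda-\eta)}\sum_\xi\omega_\xi C_{\lambda-\xi},
\end{equation}
where $\xi$ runs over the closed interval with endpoints $\eta$ and $\lambda$. The same holds for continuation from $\Pi^*$ to $\Pi$, with $-\mu$ and $C^*$ in place of $\mu$ and $C$ in \eqref{eq:crossing}.

\emph{(c)} Every germ obtained from $f$ by analytic continuation to a point of $\Pi$ or $\Pi^*$ extends to the whole of that half-plane and has weights there. The points at which at least one of these branches is singular form exactly the set $2\pi i\Lambda$.
\end{theorem}
\textbf{Proof.} (a) For integer $L$ the strip $\Sigma_L$ is the union of the strips $2\pi in+\Sigma_1$, $|n|<L$. The function $f(w)-M(w-2\pi in)$ extends to the $n$-th strip by periodicity of $f$ and Lemma~\ref{lm:M}(c). The other terms of \eqref{eq:weights} extend to it by Lemma~\ref{lm:M}(a). These extensions agree on the overlaps, which are connected and meet $\Pi$.

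(b) For $L>|\eta|$ we have in $\Pi\cap\Sigma_L$
$$
g(w)=\sum_{-L<\xi<\eta}\omega_\xi M_+(w-2\pi i\xi)+\sum_{\eta<\xi<L}\omega_\xi M_-(w-2\pi i\xi)+g_L(w),
$$
with $g_L$ holomorphic in $\Sigma_L$. The right-hand side is holomorphic in $\Sigma_L$ apart from at most two slits on the imaginary axis, which avoid $2\pi i\eta$. It therefore gives the continuation to $\Pi^*\cap\Sigma_L$, and $L$ is arbitrary. Apply Lemma~\ref{lm:M}(b), with $2L$ in place of $L$, to each term. All remainders are holomorphic in $\Sigma_L$, and collecting the coefficients of $M^*(w-2\pi i\lambda)$ for $|\lambda|<L$ gives \eqref{eq:crossing}. The opposite direction uses the second difference in Lemma~\ref{lm:M}(b).

(c) Any path of continuation may be replaced by a nearby polygonal path that crosses the imaginary axis finitely many times. At each crossing the current branch is regular, so its weight there is zero. The first claim follows from (a) and (b) by induction. Consequently, the set $\Lambda'$ of those $\lambda$ at which some branch has a non-zero weight satisfies $\Z\subset\Lambda'\subset\Lambda$.

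Let $\lambda\in\Lambda'$. Crossing the axis close to $2\pi i\lambda$ multiplies $\omega_\lambda$ by $e^{\pm i\pi\mu}$, so some branch in $\Pi$ has $\omega_\lambda\ne0$. Take $\delta\ne0$ with $C_\delta\ne0$, and continue this branch once with $\eta=\lambda-\varepsilon$ and once with $\eta=\lambda+\varepsilon$, where $\varepsilon>0$ is small. By \eqref{eq:crossing}, the two resulting weights at $\lambda+\delta$ differ by a non-zero multiple of $\omega_\lambda C_\delta$. Hence $\lambda+\delta\in\Lambda'$. Taking the logarithm of the first series in \eqref{eq:C} and comparing with \eqref{eq:logT}, we see that each $\tau\in\T$ is a finite sum of such numbers $\delta$. Thus $\Lambda'+\tau\subset\Lambda'$.

Finally, fix $\tau\in\T$. On the non-zero integers $n$, a condition $n\tau/A\in\Z$ is either periodic or never satisfied. So by \eqref{eq:c}, $c(n\tau)$ is for $n\ne0$ a finite linear combination of sequences $x^n$ with distinct $x\ne0$. It does not vanish at $n=1$, so by the Vandermonde determinant it cannot vanish at all negative $n$. Hence $-n\tau\in\T$ for some $n\ge1$, and $-\tau=-n\tau+(n-1)\tau$ gives $\Lambda'-\tau\subset\Lambda'$. Therefore $\Lambda'=\Lambda$. $\hfill\square$

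\medskip
Near $w=0$ the function $f$ differs from $M$ by a holomorphic function. Its continuation to $\Pi^*$ from above differs in the same way from $e^{-i\pi\mu}M^*$. Returning to the variable $z$, we obtain the following statement.

\begin{corollary}\label{cr:sheets}
The finite non-zero singular points of the branches of $F$ are exactly $\zeta=e^{2\pi i\lambda}$, $\lambda\in\Lambda$. Near such a point every branch is the sum of a holomorphic function and a constant multiple of $F(z/\zeta)$, continued across the cut if necessary. Its singular part is thus given by Theorem~\ref{th:main} or Theorem~\ref{th:log}. If $\T$ contains an irrational number, these points are dense in the unit circle.
\end{corollary}

\section{The conjecture, examples and open problems}

Theorems~\ref{th:main} and~\ref{th:log} solve Open problem~1 of \cite{KP}. Since $\kappa\ge\min(\A,\B,1)$, they also settle Conjecture~1 of that paper.

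\begin{corollary}\label{cr:conjecture}
If $\min(\A,\B)\ge1/6$, all power series in \eqref{eq:main} and \eqref{eq:log} converge for $|1-z|<1$. If $\min(\A,\B)>1/6$, the two series in \eqref{eq:main} and the series multiplying the logarithm in \eqref{eq:log} have radius one if and only if $P$ has a pole. Under the same condition the last series in \eqref{eq:log} has radius one if and only if $(s+1)P(s)$ has a pole.
\end{corollary}

For $q\ge1$ the conjectured value is the generic one. Indeed, $P$ has a pole at $(1-b_1)/B_1$ unless $a_k+A_k(1-b_1)/B_1\in\Z_{\ge1}$ for some $k$.

\medskip
\textbf{Remark.} In \cite[Theorem~3]{KP} the last series of \eqref{eq:log} is split into two, in a way that depends on an auxiliary parameter $\sigma>0$. Under the hypotheses of that theorem each part converges for $|1-z|<1$ as well. To see this, let $V_n$ be the coefficients used there, which are bounded by \cite[Lemma~2]{KP}, and put
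$$
y(x)=\!\!\sum_{n\ge\max(\mu,0)}\!\!V_{n-\mu}\frac{(-x)^n}{n!},\qquad
J(x)=\sum_{k=0}^\infty\psi(k+1)\frac{x^k}{k!}=\psi(1)e^x+\int_0^1\frac{e^x-e^{tx}}{1-t}\,dt.
$$
The formulas of \cite{KP} say that $S_m=-\Gamma(m+\sigma)[x^m]\,e^xy(x)$, and that the first part has the coefficients $\psi(m+\sigma)S_m+\Gamma(m+\sigma)[x^m]\,y(x)J(x)$. The function $y$ has exponential type at most one, and by Corollary~\ref{cr:conjecture} so does $e^xy(x)$. Since $|J(x)|\le(1+|x|)\max(1,|e^x|)$, the same is true of $yJ$. This proves the claim for the first part, and the second follows by subtraction.

\medskip
\textbf{Example 1.} For $q=0$ the function $P$ is always entire. If $\A=(t,1-t)$ with $0<t<1/2$, then $\kappa=t$ and $r(P)=2\sin\pi t$. For $\A=\a=(1/2,1/2)$ we have $\rho=2$, $\mu=-1/2$, $\kappa=1/2$, and the beta integral gives
$$
F(z)=\int_0^\pi\frac{d\vartheta}{1-z\sin\vartheta}=(1-z)^{-1/2}\frac{2\pi}{\sqrt{1+z}}-\frac{2\arccos z}{\sqrt{1-z^2}}.
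$$
All hypotheses of Theorem~\ref{th:KP} hold, but both radii equal $2$. The binomial series ($p=1$, $q=0$) has $r(P)=\infty$. So the radii that occur are precisely the numbers in $(0,2]$ and $\infty$.

\medskip
\textbf{Example 2.} The smallest scaling factor does not determine the radius, even if $P$ has poles. Take
$$
\A=(\tfrac1{10},\tfrac1{10},\tfrac9{10}),\quad\a=(\tfrac16,\tfrac56,\tfrac12),\quad\B=(\tfrac1{10}),\quad\b=(1).
$$
Then $c(\pm1/10)=0$ and $c(\pm1/5)=-1/5$, so $\kappa=1/5$. As $P$ has a pole at $0$, the radius is $1$. After any small non-zero change of $b_1$ we have $\kappa=1/10$, and the radius drops to $2\sin(\pi/10)=0.618\ldots$

\medskip
We have not addressed the monotonicity question in \cite[Open problem~2]{KP}. Another question arises if, as in \cite{KST}, the scaling factors may be negative. For a negative irrational $A_k$ the reflection formula brings the small denominators $\sin\pi(A_kn+a_k)$ into the coefficients, and \eqref{eq:Stirling} fails.

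\begin{problem}
Describe the behavior of \eqref{eq:def} near its circle of convergence when some of the $A_k$ are negative and irrational.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Braaksma} B.L.J.~Braaksma, Asymptotic expansions and analytic continuations for a class of Barnes-integrals, Compositio Math. 15 (1962--1964), 239--341.

\bibitem{Buehring} W.~B\"uhring, Generalized hypergeometric functions at unit argument, Proc. Amer. Math. Soc. 114 (1992), 145--153.

\bibitem{CX} O.~Costin and X.~Xia, From Taylor series of analytic functions to their global analysis, arXiv:1407.6988.

\bibitem{FGS} P.~Flajolet, S.~Gerhold and B.~Salvy, Lindel\"of representations and (non-)holonomic sequences, arXiv:0906.1957.

\bibitem{Fox} C.~Fox, The asymptotic expansion of generalized hypergeometric functions, Proc. London Math. Soc. (2) 27 (1928), 389--400.

\bibitem{Karp} D.B.~Karp, A note on Fox's $H$ function in the light of Braaksma's results, arXiv:1904.10651.

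\bibitem{KP2017} D.~Karp and E.~Prilepkina, Some new facts concerning the delta neutral $H$ function of Fox, arXiv:1511.06612.

\bibitem{KP} D.B.~Karp and E.G.~Prilepkina, The Fox-Wright function near the singularity and the branch cut, J. Math. Anal. Appl. 484 (2020), no.~1, 123664. Statements are numbered as in arXiv:1907.04597.

\bibitem{KST} A.A.~Kilbas, H.M.~Srivastava and J.J.~Trujillo, Theory and Applications of Fractional Differential Equations, Elsevier, 2006.

\bibitem{Norlund} N.E.~N{\o}rlund, Hypergeometric functions, Acta Math. 94 (1955), 289--349.

\bibitem{Olver} F.W.J.~Olver, Asymptotics and Special Functions, Academic Press, 1974.

\bibitem{Sauzin} D.~Sauzin, Variations on the resurgence of the Gamma function, arXiv:2112.15226.

\bibitem{Wright} E.M.~Wright, The asymptotic expansion of the generalized hypergeometric function, J. London Math. Soc. 10 (1935), 286--293.

\end{thebibliography}

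\end{document}
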